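\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\ren}{{\mathbb R}^N}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\prf}{\par\smallskip\noindent{\sc Proof. }}
\newcommand{\finprf}{\unskip\null\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{An exact formula for the very singular solution of the
Anisotropic Fast Diffusion Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Very Singular Solution (VSS) of the Anisotropic Fast Diffusion
Equation $u_t=\sum_i(u^{m_i})_{x_ix_i}$, in the good range of exponents, is the
positive root $V$ of the scalar equation $\sum_i c_i\,x_i^2\,V^{1-m_i}=t$, with
explicit constants $c_i$. V\'azquez obtained the VSS as a limit of fundamental
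solutions and proved a partition formula that describes it up to constant factors.

The partition formula now says only that the largest of $N$ nonnegative numbers with
sum $t$ lies between $t/N$ and $t$. Adding one term to the scalar equation produces a
subsolution, which yields the exact tail of the fundamental solutions. This leads to
short proofs of the Global Harnack Principle (GHP) and of the Asymptotic Convergence
in Relative Error (ACRE), under the original hypotheses.
\end{abstract}

\section{Introduction}\label{sec.intro}

The purpose of this paper is to simplify the theory of tails for fast diffusion
with a different exponent in each space direction. For the isotropic equation
$u_t=\Delta u^m$ with $(N-2)_+/N<m<1$, that theory rests on explicit solutions:
those of Barenblatt, and their infinite-mass limit $(t/(c|x|^2))^{1/(1-m)}$,
see \cite{VazSmooth}. We consider the anisotropic equation
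\begin{equation}\label{APM}
\cL u:=u_t-\sum_{i=1}^N(u^{m_i})_{x_ix_i}=0\quad\mbox{in }\ Q:=\ren\times(0,\infty),
\end{equation}
with $N\ge2$ and initial data $0\le u_0\in L^1(\ren)$ of mass $M=\int u_0\,dx>0$.
Throughout, the exponents satisfy

\smallskip
\noindent\qquad (H1)\qquad $0<m_i<1$ \ for $i=1,\dots,N$,

\noindent\qquad (H2)\qquad $\sum_i m_i>N-2$.
\smallskip

\noindent We write
\[
\gamma_i=\frac{1-m_i}{2},\qquad \mu_i=\frac1{1-m_i},\qquad \mu=\max_i\mu_i,\qquad
\beta=1-\sum_i\gamma_i ,
\]
so that (H2) means $\beta>0$.

Feo, V\'azquez and Volzone \cite{FVV23} built the $L^1$ theory of \eqref{APM} and
its self-similar fundamental solutions $U_M$, for which no formula is known.
V\'azquez \cite{V23} then introduced the very singular solution as the limit of
$U_M$ when $M\to\infty$. He showed that it is comparable to the minimum of $N$
one-dimensional solutions (the partition formula), that every $U_M$ has its tail,
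and that the GHP and ACRE follow.

Our starting point is that the VSS does have a formula. It is the root $V=V(x,t)>0$ of
\begin{equation}\label{formula}
\boxed{\ \sum_{i=1}^N c_i\,x_i^2\,V^{1-m_i}=t,\qquad c_i=\frac{1-m_i}{4\beta m_i}\ }
\end{equation}
In particular, its level sets are ellipsoids. So we can begin with $V$, as one does
in the isotropic case, and obtain the limit $U_M\to V$ afterwards.

\medskip
\noindent{\bf Brief outline.} Section \ref{sec.bt} states the background results,
none of which gives information on tails. In Section \ref{sec.vss} we check that
$V$ solves the equation and read off its properties. This uses only calculus. It
takes the place of the local mass estimate, the regularity of the limit, the scaling
analysis and the study of monotonicity in time in \cite[Sections 3 and 4]{V23}.
Section \ref{sec.GHP} proves the universal tail behaviour, the identity
$V=\lim U_M$ and the GHP, by comparison arguments. Section \ref{sec.AB} proves ACRE.
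Sections \ref{sec.hist} and \ref{sec.op} contain credits and comments.

All the new theorems of \cite{V23} are recovered in full. The construction of the
VSS and Theorem 4.1 of that paper are contained in our Theorems \ref{AVSS} and
\ref{tails}. Its Theorems 5.1 and 6.1 are our Theorems \ref{GHP} and \ref{ACRE}.

\subsection{Self-similar solutions and variables}

Put $\alpha=N/(2\beta)$ and $a_i=\frac12+\alpha\gamma_i$. Then $a_i>0$ and
$\sum_ia_i=\alpha$. (In \cite{FVV23,V23}, $a_i$ is written $\sigma_i\alpha$.) For
$k>0$ we abbreviate $k^\gamma x=(k^{\gamma_i}x_i)_i$ and $k^ax=(k^{a_i}x_i)_i$.
Equation \eqref{APM} is invariant under two scalings. The first is
$u\mapsto k\,u(k^\gamma x,t)$, which multiplies the mass by $k^\beta$. The second
preserves the mass:
\begin{equation}\label{scal}
u^{(\lambda)}(x,t)=\lambda^\alpha u(\lambda^ax,\lambda t),\qquad\lambda>0 .
\end{equation}
A function is self-similar if it is fixed by \eqref{scal}. It then has the form
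$t^{-\alpha}F(y)$, where
\[
y=t^{-a}x
\]
is the self-similar variable.

\section{Preliminaries}\label{sec.bt}

We use the following results of \cite[Theorems 1.1, 1.2, 2.1 and Section 7]{FVV23}.
All of them are also taken as known in \cite{V23}.

\begin{theorem}\label{basic} Assume {\rm(H1)} and {\rm(H2)}.

\noindent{\rm(a)} For $0\le u_0\in L^1(\ren)$ of mass $M>0$, the Cauchy problem has
a unique weak energy solution $u\in C([0,\infty);L^1(\ren))$. Ordered data give
ordered solutions. The solution is positive and smooth in $Q$, and
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C M^{2\alpha/N}t^{-\alpha}.
\end{equation}

\noindent{\rm(b)} For each $M>0$ there is a unique self-similar fundamental solution
$U_M=t^{-\alpha}F_M(y)$ of mass $M$. Its profile is positive, bounded and smooth, and
\begin{equation}\label{mass.change}
F_{k^\beta}(y)=k\,F_1(k^\gamma y),\qquad k>0 .
\end{equation}

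\noindent{\rm(c)} The solution in {\rm(a)} satisfies $\|u(t)-U_M(t)\|_1\to0$ as
$t\to\infty$. Equivalently, $u^{(\lambda)}(\cdot,1)\to F_M$ in $L^1(\ren)$ as
$\lambda\to\infty$.
\end{theorem}

We also need the usual comparison principle on unbounded domains. Since some of our
barriers are singular, we record a precise version with its standard proof,
cf.\ \cite{HP}.

\begin{lemma}\label{comp}
Let $\Omega\subseteq\ren$ be open and let $J=(t_0,t_*]$ be a bounded interval. Let
$v,w$ be positive and smooth in $\Omega\times J$, with $\cL v\le0\le\cL w$. Assume
that $v\le w$ near each point of $\partial\Omega\times J$, and that
$I(t)=\int_\Omega(v-w)_+\,dx$ is bounded on $J$ and tends to $0$ as
$t\downarrow t_0$. Then $v\le w$ in $\Omega\times J$.
\end{lemma}

\prf Extend $z=(v-w)_+$ and $z_i=(v^{m_i}-w^{m_i})_+\le z^{m_i}$ by zero outside
$\Omega$. These functions are positive on the same set and vanish near
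$\partial\Omega\times J$. So Kato's inequality gives $z_t\le\sum_i(z_i)_{x_ix_i}$ in
the sense of distributions in all of $\ren$. Test with
$\vp_k(x)=\vp(k^{-\gamma}x)$, where $\vp\in C_c^\infty(\ren)$, $0\le\vp\le1$ and
$\vp(0)=1$. By H\"older's inequality, for $s<t$ in $J$,
\[
\int z(t)\vp_k\,dx\le I(s)+(t-s)\sum_i(\sup I)^{m_i}\|(\vp_k)_{x_ix_i}\|_{\mu_i}.
\]
Since $\|(\vp_k)_{x_ix_i}\|_{\mu_i}^{\mu_i}=C_ik^{-\beta}$, letting $k\to\infty$ and
then $s\downarrow t_0$ gives $I(t)=0$. \finprf

\section{The Very Singular Solution}\label{sec.vss}

\noindent{\bf 1. The basic computation}
\smallskip

Let
\[
P(x,h)=\sum_i c_i\,x_i^2\,h^{1-m_i},\qquad h>0 .
\]
For $x\ne0$ this function of $h$ has positive derivative and range $(0,\infty)$.
Hence, for $x\ne0$, $t>0$ and $\theta\ge0$, the equation
\begin{equation}\label{Z}
P(x,Z)+\theta Z=t
\end{equation}
defines a smooth positive function $Z(x,t,\theta)$. For $\theta=0$ it is the
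function $V$ of \eqref{formula}. Note that $h\le V(x,t)$ if and only if
$P(x,h)\le t$, and likewise with both inequalities reversed.

\begin{lemma}\label{key}
Let $b=2\mu/\beta$ and $A>0$, and put $W(x,t)=Z(x,t,At^b)$. For $x\ne0$ and $t>0$,
\[
\cL V=0,\qquad \cL W\le0,\qquad W\le\min\{V,\ t^{1-b}/A\}.
\]
\end{lemma}

\prf The last inequality is clear from \eqref{Z}. Put
\[
D=\sum_i(1-m_i)\,c_i\,x_i^2\,Z^{1-m_i}+\theta Z ,
\]
so that $D\ge t/\mu$. Differentiating \eqref{Z}, with $x,t,\theta$ as independent
variables, we get
\begin{equation}\label{deriv}
Z_t=\frac ZD,\qquad Z_\theta=-\frac{Z^2}D,\qquad
(Z^{m_i})_{x_i}=-2m_ic_i\,x_iZ_t=-\frac{\gamma_i}{\beta}\,x_iZ_t .
\end{equation}
By \eqref{Z}, $Z(k^\gamma x,t,k\theta)=Z(x,t,\theta)/k$. We differentiate this in
$t$, and then in $k$ at $k=1$, to obtain
$\sum_i\gamma_ix_iZ_{tx_i}+\theta Z_{t\theta}=-Z_t$. Since
$\sum_i\gamma_i=1-\beta$, it follows that
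\begin{equation}\label{identity}
\sum_i(Z^{m_i})_{x_ix_i}
=-\frac1\beta\Big((1-\beta)Z_t+\sum_i\gamma_ix_iZ_{tx_i}\Big)
=Z_t+\frac\theta\beta\,Z_{t\theta}.
\end{equation}
For $\theta=0$ this is $\cL V=0$.

For fixed $x$ and $\theta$, the function $Z$ increases with $t$, hence so does $D$.
Therefore
\[
-Z_{t\theta}=\Big(\frac{Z^2}D\Big)_t\le\frac{2ZZ_t}D=\frac2D\,\frac{Z^2}D
\le-\frac{2\mu}t\,Z_\theta .
\]
At $\theta=At^b$ we have $W_t=Z_t+b\theta Z_\theta/t$, so \eqref{identity} gives
$\cL W=\frac\theta\beta\big(\frac{2\mu}tZ_\theta-Z_{t\theta}\big)\le0$. \finprf

\noindent{\bf 2. Anisotropic behaviour and dependence on time}
\smallskip

Write $F_\infty=V(\cdot,1)$, a notation that Theorem \ref{tails} will justify.

\begin{theorem}\label{AVSS}
The function $V$ is a smooth positive solution of \eqref{APM} for $x\ne0$, $t>0$,
with the following properties.

\noindent{\rm(i)} $V(x,t)=t^{-\alpha}F_\infty(y)$ and
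$F_\infty(k^\gamma y)=F_\infty(y)/k$. Thus, if $y=k^\gamma\omega$ with $|\omega|=1$
and $y_i\ne0$, then $F_\infty(y)=F_\infty(\omega)|\omega_i|^{2\mu_i}|y_i|^{-2\mu_i}$.

\noindent{\rm(ii)} The partition formula holds:
\begin{equation}\label{partition}
\min_i\Big(\frac t{Nc_ix_i^2}\Big)^{\mu_i}\le V(x,t)\le
\min_i\Big(\frac t{c_ix_i^2}\Big)^{\mu_i}.
\end{equation}
In particular, with $K_1=\min_i(Nc_i)^{-\mu_i}$ and $K_2=N\max_ic_i^{-\mu_i}$,
\begin{equation}\label{partition2}
\frac{K_1}{\sum_i|y_i|^{2\mu_i}}\le F_\infty(y)\le\frac{K_2}{\sum_i|y_i|^{2\mu_i}} .
\end{equation}

\noindent{\rm(iii)} $\min_i\mu_i\le tV_t/V\le\mu$. Consequently,
\begin{equation}\label{time}
V(x,s)\le V(x,t)\le(t/s)^\mu\,V(x,s)\qquad\mbox{for }0<s\le t .
\end{equation}

\noindent{\rm(iv)} For every $r>0$, the mass of $V(\cdot,t)$ in $\{|x|<r\}$ is
infinite. Its mass in $\{|x|>r\}$ is finite and tends to $0$ as $t\downarrow0$.
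\end{theorem}

\prf (i) We have $P(t^ay,t^{-\alpha}h)=tP(y,h)$ and $P(k^\gamma y,h/k)=P(y,h)$.

(ii) Every term of the sum in \eqref{formula} is at most $t$, and some term is at
least $t/N$. This is \eqref{partition}, and $t=1$ gives \eqref{partition2}.

(iii) By \eqref{deriv}, $V/(tV_t)=D/t$. By \eqref{formula}, this is a convex
combination of the numbers $1-m_i$.

(iv) Up to the origin, $\{V(\cdot,t)>h\}$ is the ellipsoid $\{P(\cdot,h)<t\}$, of
volume $Ct^{N/2}h^{\beta-1}$. Integrating in $h$, we see that the total mass is
infinite, and that the mass in $\{|x|>r\}$ is at most $Ct^{N/2}H^\beta/\beta$, where
$H=\sup_{|x|>r}V(x,t)$. By \eqref{partition}, $H$ is finite and tends to $0$ with
$t$. \finprf

\section{Universal tails and the Global Harnack Principle}\label{sec.GHP}

We bound solutions from below and from above in terms of $V$. The lower bound
requires nothing of the data.

\begin{lemma}\label{lower}
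Let $u$ be a positive smooth solution in $Q$, and let $0<s<T$. Then
$u(x,T)\ge V(x,s)$ for all sufficiently large $|x|$.
\end{lemma}

\prf Fix $S\in(s,T)$ and put $w(x,t)=u(x,t+T-S)$. Let $c>0$ be the minimum of $w$ on
$\{|x|=1\}\times[0,S]$. Choose $\delta>0$ so that $V(x,\delta)<c$ for $|x|=1$, and
then $A$ so that $\delta^{1-b}/A<c$. As $b>1$, the subsolution $W$ of Lemma
\ref{key} satisfies $W<c$ for $|x|=1$ and all $t>0$. Also $(W-w)_+\le V$. So, by
Theorem \ref{AVSS}(iv), Lemma \ref{comp} applies in $\{|x|>1\}\times(0,S]$, and it
gives $u(x,T)\ge W(x,S)$ for $|x|>1$. Hence
\[
P(x,u(x,T))\ge S-AS^b\,W(x,S)\ge S-AS^b\,V(x,S),
\]
and the right-hand side exceeds $s$ for large $|x|$. \finprf

For the upper bound we assume the tail condition of \cite{V23}: for some $t_1,R_0>0$,
\begin{equation}\label{TC}
u_0(x)\le V(x,t_1)\qquad\mbox{for a.e. }|x|>R_0 .
\end{equation}
By Theorem \ref{AVSS}(ii) and (iii), this means that $u_0(x)\sum_i|x_i|^{2\mu_i}$ is
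bounded outside some ball. Inside the ball, $u_0$ is only integrable.

\begin{lemma}\label{upper}
Let $u$ solve the Cauchy problem with data satisfying \eqref{TC}. For every $T>0$
there is $\tau>0$ such that $u(x,t)\le V(x,t+\tau)$ for all $x\ne0$ and $t\ge T$.
\end{lemma}

\prf Let $\tilde c_i=\beta c_i/(1-\gamma_i)\le c_i$. This is the constant in
\eqref{formula} for dimension one and exponent $m_i$. The computation of Lemma
\ref{key} is valid for $N=1$, so
\[
B_i(x,t)=\Big(\frac{t+t_1}{\tilde c_i\,(|x_i|-R_0)^2}\Big)^{\mu_i}
\]
solves \eqref{APM} in $\Omega_i=\{|x_i|>R_0\}$. It blows up on $\partial\Omega_i$.
By \eqref{partition} and \eqref{TC}, $B_i(\cdot,t)\ge u_0$ in $\Omega_i$, whence
$\int_{\Omega_i}(u-B_i)_+\,dx\le\|u(t)-u_0\|_1$. Lemma \ref{comp} gives $u\le B_i$.

It follows that $x_i^2\,u(x,T)^{1-m_i}$ is bounded for $|x_i|\ge2R_0$. It is bounded
for $|x_i|\le2R_0$ too, by \eqref{smooth}. So $\tau=\sup_xP(x,u(x,T))$ is finite,
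and $u(\cdot,T)\le V(\cdot,\tau)$.

Finally we apply Lemma \ref{comp} to $u$ and $V(x,t+\tau)$ in $\ren\setminus\{0\}$,
for $t>T$. This is allowed because $V$ blows up at the origin and
$I(t)\le\|u(t)-u(T)\|_1$. \finprf

These two bounds give the tail of the fundamental solutions, and identify $V$ with
the VSS of \cite{V23}.

\begin{theorem}\label{tails}
For every $M>0$ we have $U_M\le V$, and
\begin{equation}\label{univ}
\frac{U_M(x,t)}{V(x,t)}=\frac{F_M(y)}{F_\infty(y)}\to1\qquad\mbox{as }|y|\to\infty .
\end{equation}
As $M\to\infty$, $U_M$ increases to $V$, and $U_M/V\to1$ uniformly on
$\{|y|\ge r\}$ for every $r>0$.
\end{theorem}

\prf Let $u$ be the solution whose datum is $M$ times the indicator function of the
unit cube. By Lemma \ref{upper} with $T=1$ and the self-similarity of $V$, we have
$u^{(\lambda)}(\cdot,1)\le V(\cdot,1+\tau/\lambda)$ for $\lambda\ge1$. Letting
$\lambda\to\infty$ and using Theorem \ref{basic}(c), we get $F_M\le F_\infty$. Since
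$u$ increases with $M$, the same limit shows that $F_M$ increases with $M$.

Lemma \ref{lower}, applied to $U_M$ with $T=1$, and \eqref{time} give
$\liminf_{|y|\to\infty}F_M/F_\infty\ge s^\mu$ for every $s\in(0,1)$. This proves
\eqref{univ}. The last assertion follows from \eqref{univ} for $M=1$, because
\eqref{mass.change} and Theorem \ref{AVSS}(i) give
$(F_{k^\beta}/F_\infty)(y)=(F_1/F_\infty)(k^\gamma y)$. \finprf

We will use this theorem through the numbers
\[
\eta_M(R)=\inf_{|y|\ge R}\frac{F_M(y)}{F_\infty(y)}\in(0,1],\qquad R>0,
\]
which tend to $1$ as $R\to\infty$.

\begin{theorem}[GHP]\label{GHP}
Let $u$ solve the Cauchy problem with data of mass $M>0$ satisfying \eqref{TC}. For
every $T>0$ there are constants $0<C_1<C_2<\infty$, depending on $T$ and $u_0$, such
that
\[
C_1\,U_M(x,t)\le u(x,t)\le C_2\,U_M(x,t)\qquad\mbox{for all }x\in\ren,\ t\ge T .
\]
\end{theorem}

\prf By Lemma \ref{lower} and Theorem \ref{tails}, there is a ball outside which
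$u(\cdot,T)\ge V(\cdot,T/2)\ge U_{M'}(\cdot,T/2)$ for every $M'>0$. On that ball
$u(\cdot,T)$ has a positive lower bound, while $\|F_{M'}\|_\infty\to0$ as $M'\to0$
by \eqref{mass.change}. So we can fix $M'$ with $u(\cdot,T)\ge U_{M'}(\cdot,T/2)$ in
$\ren$. Comparison in $\ren$ and Lemma \ref{upper} then give
\begin{equation}\label{sandwich}
U_{M'}(x,t-T/2)\le u(x,t)\le V(x,t+\tau),\qquad t\ge T .
\end{equation}
The self-similar variable of the left-hand side is $y'=(t-T/2)^{-a}x$, and it
satisfies $|y|\le|y'|\le2^\alpha|y|$.

\smallskip
\noindent{\sc Outer region.} For $|y|\ge R$ we have $\eta_M(R)V\le U_M\le V$ at
$(x,t)$, and $U_{M'}\ge\eta_{M'}(R)V$ at $(x,t-T/2)$. Therefore \eqref{sandwich} and
\eqref{time} yield
\begin{equation}\label{outer}
\eta_{M'}(R)\Big(1-\frac T{2t}\Big)^\mu\le\frac{u(x,t)}{U_M(x,t)}\le
\frac1{\eta_M(R)}\Big(1+\frac\tau t\Big)^\mu,\qquad|y|\ge R,\ \ t\ge T .
\end{equation}
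With $R=1$, this proves the theorem for $|y|\ge1$.

\smallskip
\noindent{\sc Inner region.} For $|y|\le1$ and $t\ge T$, \eqref{sandwich} and
\eqref{smooth} give
\[
0<\min_{|z|\le2^\alpha}F_{M'}(z)\le t^\alpha u(x,t)\le CM^{2\alpha/N}.
\]
There $t^\alpha U_M=F_M(y)$ also lies between two positive constants. \finprf

\section{Large-time behaviour}\label{sec.AB}

Estimate \eqref{outer} already controls the relative error in the tail, so no
further barrier is needed.

\begin{theorem}[ACRE]\label{ACRE}
Let $u$ solve the Cauchy problem with data of mass $M>0$ satisfying \eqref{TC}. Then
\[
\lim_{t\to\infty}\ \sup_{x\in\ren}\frac{|u(x,t)-U_M(x,t)|}{U_M(x,t)}=0 .
\]
\end{theorem}

\prf (i) Take $T=1$ and let $\varepsilon>0$. By \eqref{outer}, there is $R$ such
that $|u/U_M-1|\le\varepsilon$ for $|y|\ge R$ and all large $t$.

(ii) By Theorem \ref{GHP}, the solutions $u^{(\lambda)}$ with $\lambda\ge2$ lie
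between $C_1U_M$ and $C_2U_M$ on $\{|x|\le R+1\}\times[1/2,2]$, hence between two
positive constants. Thus each of them solves there an equation
$w_t=\sum_i(d_iw_{x_i})_{x_i}$, whose coefficients $d_i=m_i(u^{(\lambda)})^{m_i-1}$
lie between positive constants independent of $\lambda$. For such equations, the
De Giorgi--Nash theorem \cite[Chapter III, Theorem 10.1]{LSU} bounds an interior
H\"older norm of $w$ in terms of these constants, the cylinder and $\sup|w|$.

So the functions $u^{(\lambda)}(\cdot,1)$ are uniformly bounded and equicontinuous
on the closed ball of radius $R$. They converge to $F_M$ in $L^1$ by Theorem
\ref{basic}(c), and therefore uniformly on that ball. Since $F_M$ has a positive
minimum there,
\[
\frac{u(x,t)}{U_M(x,t)}=\frac{u^{(t)}(y,1)}{F_M(y)}\to1\qquad\mbox{as }t\to\infty,
\]
uniformly for $|y|\le R$. Together with (i), this proves the theorem. \finprf

\section{Historical notes and references}\label{sec.hist}

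\noindent$\bullet$ For equation \eqref{APM}, the existence of the VSS, the estimate
\eqref{partition2} with unspecified constants, the bounds on $tV_t/V$, the universal
tail, the GHP and ACRE are all due to V\'azquez \cite{V23}. (In the arXiv version,
the limits of relative errors are printed as $1$ where $0$ is meant.) We have kept
three devices from his proofs: the one-dimensional barriers of Lemma \ref{upper},
the delayed fundamental solution of small mass in \eqref{sandwich}, and the division
into inner and outer regions.

\smallskip
\noindent$\bullet$ What is new here is formula \eqref{formula}, the subsolution $W$,
and the resulting order of the argument. In \cite{V23} the limit $\lim_MU_M$ has to
be shown finite and regular before anything can be said about tails. Here the tail
comes from an explicit barrier, and the limit is a rescaling of the tail. We also
avoid the uniform convergence theorem of \cite{FVV23}, which carries extra
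conditions on the data, and the comparison with $U_M(x,t+A)$ in
\cite[Section 6]{V23}. We know of no earlier appearance of \eqref{formula}. It gives
a positive answer to the question about explicit solutions that closes \cite{V23}.

\smallskip
\noindent$\bullet$ When all the exponents are equal, \eqref{formula} is the classical
VSS, whose role was studied by Chasseigne and V\'azquez \cite{ChV02}. Adding a term
to \eqref{formula} imitates the way in which Barenblatt's solutions differ from that
VSS. The isotropic form of Lemma \ref{lower} goes back to Herrero and Pierre
\cite{HP}, as does the cutoff argument of Lemma \ref{comp}. Anisotropic versions of
that argument appear in \cite{V23,FVV26}. For the GHP and convergence in relative
error in the isotropic case, see V\'azquez \cite{Vascppme}, Carrillo and V\'azquez
\cite{CV03}, and Bonforte and V\'azquez \cite{BV06}. Bonforte and Simonov
\cite{BonSim23} found the optimal class of data in that case.

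\section{Comments and open problems}\label{sec.op}

\noindent{\bf Constants on the axes.} Formula \eqref{formula} gives
$V(re_i,t)=(t/(c_ir^2))^{\mu_i}$. This is the one-dimensional VSS of exponent $m_i$
multiplied by $(\beta/(1-\gamma_i))^{\mu_i}<1$. So the other directions affect the
tail along an axis only through the sum of their exponents.

\smallskip
\noindent{\bf Questions not treated.} We do not obtain a formula for the finite-mass
profiles $F_M$, nor a rate in Theorem \ref{ACRE}. As in \cite{V23}, the VSS means
the limit of the fundamental solutions, and we make no claim about uniqueness in a
wider class of singular solutions.

\end{document}
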